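\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathcal{H}^1_\infty}
\newcommand{\gr}{\nabla_X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Approximation of manifold-valued Sobolev maps in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study strong approximation in the horizontal Sobolev space $W^{1,p}$ of maps from the Heisenberg group $\Hn$, or from any contact manifold of dimension $2n+1$, to a closed manifold $N$. For $2n+1\leq p<2n+2$ we show that maps with isolated singularities are always dense, and that smooth maps are dense if and only if $\pi_{2n}(N)=0$. This is the sub-Riemannian counterpart of F.Bethuel's theorem in the range of point singularities. The retractions used in the Euclidean proofs are not available, and we replace them by contact diffeomorphisms obtained from a minimization problem. Consequences are given for weak limits and for fractional Sobolev norms.
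\end{abstract}

\section{Introduction}

The description of Sobolev spaces by finite differences, due to J.Bourgain, H.Brezis and P.Mironescu \cite{BBM}, was carried over to Carnot groups by D.Barbieri \cite{Ba} and developed further in \cite{GT}, \cite{SZ}. This theory concerns real valued functions, and it leans on the density of smooth ones. In the Euclidean setting it grew together with the study of maps with values in a manifold \cite{BBM0}, for which that density may fail. Here we address the density problem for such maps in the Heisenberg groups.

The Euclidean answer is a theorem of F.Bethuel \cite{Be}. If $N$ is a closed connected manifold, $\mathbb B^k$ is the unit ball of $\R^k$ and $1\leq p<k$, then
$$
\text{smooth maps are dense in } W^{1,p}(\mathbb B^k,N)\quad\Longleftrightarrow\quad \pi_{[p]}(N)=0 .
$$
For $p\geq k$ there is no obstruction \cite{SU}. General Riemannian domains are treated in \cite{HL}, and Sobolev spaces of other orders in \cite{BPV}, \cite{BM}, \cite{De}.

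On non-Euclidean domains, the results we know of require $N$ to be highly connected. P.Haj\l asz \cite{H} proved that Lipschitz maps are dense on all spaces supporting a $p$-Poincar\'e inequality exactly when $\pi_1(N)=\dots=\pi_{[p]}(N)=0$. By \cite{HS} it is also enough that the homotopy groups vanish below the Nagata dimension of the domain. For the Heisenberg group $\Hn$ this means $\pi_1(N)=\dots=\pi_{2n}(N)=0$. The different problem in which $\Hn$ is the target is studied in \cite{DHLT}.

Our main result, Theorem \ref{main}, gives the exact condition in the range $Q-1\leq p<Q$, where $Q=2n+2$ is the homogeneous dimension. If $M$ is an open subset of $\Hn$, or any contact manifold of dimension $2n+1$, then
$$
\text{smooth maps are dense in } W^{1,p}(M,N)\quad\Longleftrightarrow\quad \pi_{2n}(N)=0 .
$$
Moreover, maps with isolated singularities are dense for every $N$. Thus the exponent is governed by the homogeneous dimension, and the homotopy group by the topological one. For $Q-1<p<Q$ we also show that weak limits of smooth maps are strong limits. For $Q-1<sp<Q$ we obtain the same density criterion for the fractional norms considered in \cite{Ba}. We do not treat $p<Q-1$, and Remark \ref{sharp} explains why our method stops there.

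The Euclidean proofs trade an unknown singular set for a point, by composing the map with a retraction of a punctured cube onto its boundary. In $\Hn$ this composition leaves the Sobolev space, because the retraction does not preserve horizontal curves. We proceed differently. We first make the map continuous outside a closed set of zero length. We enclose this set in small balls and fill them in topologically, with no control on the energy. We then show that the filling can be hidden by a contact diffeomorphism (Theorem \ref{squeeze}). The diffeomorphism is found by minimization, and the point is that the stress measure of a minimizing sequence cannot concentrate on sets of small length (Lemma \ref{key}).

Several ingredients have precedents. Inner variations were used to study concentration of energy by F.-H.Lin \cite{Li}. Lemma \ref{key} belongs to the family of dimension estimates for measures satisfying a linear PDE \cite{ADHR}, \cite{DGPR}; see \cite{ASW} for a martingale model and \cite{DGMV} for structure results in Carnot groups. That Euclidean sets of dimension less than one can be shrunk by quasiconformal maps is a theorem of L.Kovalev \cite{K}, proved by other means. The techniques of smoothing at a variable scale and of counting balls with large oscillation are standard, see \cite{BPV}, \cite{BBM2}.

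Throughout, $N\subset\R^m$ is a smooth closed connected submanifold. We write $\Pi$ for a smooth compactly supported map of $\R^m$ which equals the nearest point projection on a neighborhood of $N$. Matrices carry the Hilbert-Schmidt product and norm, and the constant $C$ may change from line to line.

\section{Heisenberg Groups}

\begin{defi}[Heisenberg group]
Let $J$ be the $2n\times 2n$ matrix whose nonzero entries are $J_{i,n+i}=1$ and $J_{n+i,i}=-1$. The group $\Hn$ is $\R^{2n}\times\R$, with points $x=(x',x'')$, product and dilations
$$
x\cdot y=\big(x'+y',\,x''+y''+\tfrac12\langle x',Jy'\rangle\big),\qquad \delta_r x=(rx',r^2x'').
$$
\end{defi}

Let $X_1,\dots,X_{2n},Z$ be the left invariant vector fields which equal the coordinate fields at $0$. Then $Z=\partial/\partial x''$ and $[X_i,X_k]=J_{ik}Z$. The fields $X_i$ span the horizontal bundle and are declared orthonormal.

\vspace{6pt}\noindent\textsc{Metric structure:} $d$ is the Carnot-Carath\'eodory distance. It is geodesic, left invariant and homogeneous. The map $x\mapsto x'$ is $1$-Lipschitz, and $|x''|\leq d(x,0)^2$. Balls are open balls of $d$, and $\lambda B$ is the ball with the same center as $B$ and radius $\lambda\, r(B)$. Their Lebesgue measure is a constant times $r(B)^Q$.

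\begin{defi}[Length content]
We denote by $\cont(A)$ the infimum of $\sum r(B_i)$ over the countable coverings of $A$ by balls. A set has zero length if $\cont(A)=0$.
\end{defi}

The following elementary facts will be used repeatedly.
\begin{itemize}
\item[(a)] The image of $A$ under a real $1$-Lipschitz function has measure at most $2\cont(A)$. In particular $\diam A\leq 2\cont(A)$ for connected $A$, and a set of zero length misses almost every sphere with a given center.
\item[(b)] (Vitali) A family of balls of bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover its union.
\item[(c)] Two balls whose closures meet lie in a ball whose radius is the sum of their radii. By repeated merging, a compact set of zero length can be covered by finitely many balls which meet it, have disjoint closures, and have arbitrarily small total radius.
\end{itemize}

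\noindent\textsc{Sobolev spaces:} for a map $f$ with values in $\R^m$, let $\gr f$ be the matrix with columns $X_1f,\dots,X_{2n}f$. The space $W^{1,p}$ is always the horizontal one, with norm $\|f\|_{1,p}=\|f\|_p+\|\gr f\|_p$. Smooth functions are dense in it \cite{FSSC}. If $p<Q$, points are removable for bounded functions, as one sees with a cutoff. We set
$$
f_B=\fint_B f,\qquad \osc(f,B)=\fint_B|f-f_B|,
$$
and we denote by $\mathcal M$ the maximal operator, which is bounded on $L^p$ for $p>1$. We recall the following inequalities from \cite{J} and \cite[\S\S 3, 9, 11]{HK}.

\begin{teo}
Let $B=B(x,r)$ and $f\in W^{1,1}(B)$, and let $x$ be a Lebesgue point of $f$. Then
\begin{equation}\label{poinc}
\osc(f,B)\leq Cr\fint_B|\gr f|,\qquad |f(x)-f_B|\leq Cr\,\mathcal M(\chi_B|\gr f|)(x).
\end{equation}
If $f$ is real valued and Lipschitz, then
\begin{equation}\label{morrey}
\sup_B f-\inf_B f\leq Cr\Big(\fint_B|\gr f|^{2Q}\Big)^{1/2Q}.
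\end{equation}
If $f\in W^{1,1}_{loc}(\Hn)$ and $g=\mathcal M|\gr f|$, then for almost every $y$ and $z$
\begin{equation}\label{haj}
|f(y)-f(z)|\leq C\,d(y,z)\,(g(y)+g(z)).
\end{equation}
\end{teo}

A \emph{contact manifold} $M$ is a manifold without boundary, with a hyperplane field locally diffeomorphic to the horizontal bundle of $\Hn$. All charts are assumed to respect the hyperplane fields. A metric on the hyperplanes and a smooth volume define $\|\cdot\|_{1,p}$ on $M$. On compact subsets of a chart this norm is equivalent to the one above. Having zero length does not depend on the chart.

\vspace{6pt}\noindent\textsc{Contact flows:} we follow \cite{KR}. For $h\in C_c^\infty(\Hn)$ set
$$
V_h=hZ+\sum_{j,k}J_{jk}(X_kh)X_j .
$$
The brackets $[X_i,V_h]$ are horizontal, so the flow $\phi^h_t$ of $V_h$ preserves the horizontal bundle.

\begin{defi}
For an open set $O$, we denote by $\mathcal G(O)$ the group generated by the maps $\phi_t^h$ with $h\in C_c^\infty(O)$. For $\Psi\in\mathcal G(O)$ we denote by $A_\Psi$ the $2n\times2n$ matrix $\gr(\Psi')$.
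\end{defi}

The chain rule reads $\gr(f\circ\Psi)=(\gr f\circ\Psi)A_\Psi$. The commutation relations give $A_\Psi^TJA_\Psi=\lambda J$ for a positive function $\lambda$. Hence the Jacobian of $\Psi$ is $\lambda^{n+1}=(\det A_\Psi)^{Q/2n}$.

Let $S_h$ be the matrix with entries $\frac12(X_iX_k+X_kX_i)h$. Since $X_iX_kh=(S_h)_{ik}+\frac12J_{ik}Zh$ and $J^2=-I$, we have, uniformly on $\Hn$,
\begin{equation}\label{flow}
A_{\phi^h_t}=I+tW_h+O(t^2),\qquad W_h=JS_h+\tfrac12(Zh)I .
\end{equation}

\section{The contact squeezing theorem}

The main result of this section is preceded by two lemmata. The first one is an estimate for measures which are stationary under contact flows, up to a lower order term. No ellipticity is assumed on the matrix $b$: only the coefficient of $Z$ has a sign.

\begin{lem}\label{key}
Let $O\subset\Hn$ be open, $K\subset O$ compact, and $\nu$ a Borel measure with $\nu(\Hn)\leq\Gamma$. Let $b$ be a Borel field of symmetric matrices and $c$ a Borel function, with $|b|\leq C_0$ and $1\leq c\leq C_0$. Assume that for all $h\in C_c^\infty(O)$
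\begin{equation}\label{stat}
\Big|\int\big(\langle b,S_h\rangle+c\,Zh\big)\,d\nu\Big|\leq\Gamma\big(\|h\|_\infty+\|\gr h\|_\infty\big).
\end{equation}
Then
$$
\nu(A)\leq C_1\,\cont(A)^\gamma\qquad\text{for all Borel sets }A\subset K ,
$$
where $\gamma>0$ depends only on $n,C_0$, and $C_1$ only on $n,C_0,\Gamma,K,O$.
\end{lem}

\begin{proof}
We will choose, in this order, a small $\theta\in(0,\frac12)$ and a large $L$, both depending only on $n$ and $C_0$, and then a large $t_0\geq\Gamma$. In this proof $C$ depends only on $n$ and $C_0$, while $C_\theta$ may depend also on $\theta$.

\emph{Step 1: a martingale.} Call a ball \emph{$t$-heavy} if $\nu(B)>t\,r(B)$. Such a ball has radius less than $\Gamma/t$. By (a) and (b), the components of the union of all $t_0$-heavy balls have diameter at most $10\Gamma/t_0$. Let $E_0$ be the union of those components which meet $K$. For $t_0$ large, $E_0\subset O$.

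Set $t_j=t_0L^j$, and let $E_j$ be the union of the $t_j$-heavy balls which meet $E_0$. These open sets decrease. Let $b_j$ be equal to $b$ outside $E_j$, and to the $\nu$-average of $b$ on each component of $E_j$. This is a martingale in $L^2(\nu)$. Therefore the numbers $\Delta_j=\int|b_{j+1}-b_j|^2d\nu$ satisfy
\begin{equation}\label{var}
\sum_{j\geq l}\Delta_j\leq\int|b-b_l|^2d\nu\leq C_0^2\,\nu(E_l).
\end{equation}

Every $t_j$-heavy ball in $E_j$ lies in a concentric $t_j$-heavy ball $B=B(x,r)\subset E_j$ such that
\begin{equation}\label{stop}
\nu(B(x,\varrho))\leq 2t_j\varrho\qquad\text{for all }\varrho\geq r .
\end{equation}
Indeed, it suffices that $r$ exceed half the supremum of the radii of the $t_j$-heavy balls centered at $x$. We call $B$ a \emph{stopping ball} of level $j$, and we set $R=r/\theta$ and $B'=B(x,2R)$. We claim that for $j\geq1$
\begin{equation}\label{claim}
\nu(B\cap E_{j+1})\leq\frac12\nu(B)+C_\theta\int_{B'}|b_{j+1}-b_{j-1}|^2d\nu .
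\end{equation}

\emph{Step 2: geometry of a stopping ball.} By left invariance we may take $x=0$. From \eqref{stop} we get $\nu(B(0,\lambda R))\leq2\lambda\nu(B)/\theta$ for $\lambda\geq1$. If $L\geq2/\theta$, the ball $B'$ is $t_{j-1}$-heavy. Hence $B'\subset E_{j-1}\subset O$ and $R\leq1$, and $b_{j-1}$ equals a constant $\bar b$ on $B'$.

A ball of radius $\varrho\geq R$ meeting $B'$ lies in $B(0,4\varrho)$. By \eqref{stop} it is not $t_{j+1}$-heavy if $L\geq 8$. So the $t_{j+1}$-heavy balls meeting $B'$ lie in $B(0,4R)$, and (b) gives
\begin{equation}\label{thin}
\cont(E_{j+1}\cap B')\leq 5\,\nu(B(0,4R))/t_{j+1}\leq 40R/L .
\end{equation}
Let $L>80$. By (a), every component of $E_{j+1}$ meeting $B(0,R)$ lies in $B'$ and has diameter at most $80R/L$.

The function $b-b_{j+1}$ has mean zero on each component and vanishes outside $E_{j+1}$. Hence, if $f$ is Lipschitz and vanishes outside $B(0,R)$, and if $|g|\leq1$ and $g$ is constant on each component meeting $B(0,R)$,
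\begin{equation}\label{replace}
\Big|\int fg\,(b-b_{j+1})\,d\nu\Big|\leq \frac{C_\theta}{L}\,R\,\mathrm{Lip}(f)\,\nu(B).
\end{equation}
We fix $\zeta\in C_c^\infty(B(0,1))$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B(0,\frac12)$, and we set $\zeta_R=\zeta\circ\delta_{1/R}$.

\emph{Step 3: a vertical test function.} Let $\psi$ be smooth and nondecreasing, with $\psi(t)=t$ on $[-1,1]$ and $|\psi|\leq2$. Take $h(y)=r^2\psi(y''/r^2)\zeta_R(y)$. Then $Zh\geq\chi_B-C\theta^2\chi_{B(0,R)}$, so that
$$
\int c\,Zh\,d\nu\geq(1-C\theta)\nu(B)\geq\tfrac34\nu(B)
$$
for $\theta$ small. This fixes $\theta$. The right side of \eqref{stat} is at most $C_\theta\Gamma r\leq C_\theta\Gamma\nu(B)/t_0$, which is at most $\frac14\nu(B)$ for $t_0$ large. Hence $|\int\langle b,S_h\rangle d\nu|\geq\frac12\nu(B)$.

By scaling, $|S_h|\leq C_\theta$ and $R\,\mathrm{Lip}(S_h)\leq C_\theta$. For $L$ large, \eqref{replace} allows us to replace $b$ with $b_{j+1}$, with an error at most $\frac14\nu(B)$. We conclude that
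$$
\int_{B'}|b_{j+1}|\,d\nu\geq2\eps_0\,\nu(B'),
$$
where $\eps_0>0$ does not depend on $L$. If $|\bar b|\leq\eps_0$, the Cauchy-Schwarz inequality gives $\int_{B'}|b_{j+1}-\bar b|^2d\nu\geq\eps_0^2\nu(B)$, and \eqref{claim} holds.

\emph{Step 4: a horizontal test function.} In the remaining case there are a unit vector $e\in\R^{2n}$ and a sign such that $\pm\langle\bar be,e\rangle\geq2\eps_1$, where $\eps_1=\eps_0/(2\sqrt{2n})$. Let $\pi(y)=\langle e,y'\rangle$ and $T=\pi(E_{j+1}\cap B')$. The set $T$ is open, and $|T|\leq80R/L$ by \eqref{thin}.

Let $\omega\in C_c^\infty(T)$ with $0\leq\omega\leq1$, and let $\Phi''=\omega$ with $\Phi(0)=\Phi'(0)=0$. On $[-R,R]$ we have $|\Phi'|\leq80R/L$ and $|\Phi|\leq80R^2/L$. Hence $h=\zeta_R\,\Phi(\pi)$ satisfies
$$
\big|\langle b,S_h\rangle+c\,Zh-\zeta_R\,\omega(\pi)\langle be,e\rangle\big|\leq \frac CL\,\chi_{B(0,R)} .
$$
The right side of \eqref{stat} is at most $C\Gamma R/L\leq C_\theta\nu(B)/L$, because $t_0\geq\Gamma$. We let $\omega$ increase to $\chi_T$, and then apply \eqref{replace} with $f=\zeta_R$ and $g=\chi_T(\pi)$. This gives
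$$
\Big|\int\zeta_R\,\chi_T(\pi)\,\langle b_{j+1}e,e\rangle\,d\nu\Big|\leq\frac{C_\theta}{L}\nu(B).
$$
On the other hand, $\zeta_R\chi_T(\pi)=1$ on $B\cap E_{j+1}$, and
$$
\pm\langle b_{j+1}e,e\rangle\geq2\eps_1-|b_{j+1}-\bar b|\geq\eps_1-\frac{|b_{j+1}-\bar b|^2}{4\eps_1}.
$$
Therefore
$$
\eps_1\nu(B\cap E_{j+1})\leq\frac{C_\theta}L\nu(B)+\frac1{4\eps_1}\int_{B'}|b_{j+1}-\bar b|^2d\nu ,
$$
and \eqref{claim} follows for $L$ large.

\emph{Step 5: summation.} By (b) there are stopping balls $B_i$ of level $j$ such that the $B_i'$ are disjoint and the $5B_i'$ cover $E_j$. Then $\nu(E_j)\leq\frac{20}\theta\sum\nu(B_i)$, and \eqref{claim} gives
$$
\nu(E_j)-\nu(E_{j+1})\geq\sum_i\nu(B_i\setminus E_{j+1})\geq\frac\theta{40}\nu(E_j)-C_\theta(\Delta_{j-1}+\Delta_j).
$$
Summing over $j>l$ and using \eqref{var}, we find $\sum_{j>l}\nu(E_j)\leq C_\theta\,\nu(E_l)$. So the tails of the series $\sum\nu(E_j)$ decay geometrically. Thus $\nu(E_j)\leq C_\theta\Gamma\vartheta^j$, with $\vartheta<1$ depending only on $n$ and $C_0$.

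Finally, a ball meeting $K\setminus E_j$ is not $t_j$-heavy. Hence, for $A\subset K$ and all $j$,
$$
\nu(A)\leq t_0L^j\,\cont(A)+C_\theta\Gamma\vartheta^j .
$$
If $0<\cont(A)<1$ we choose $L^j$ comparable to $\cont(A)^{-1/2}$. If $\cont(A)=0$ we let $j\to\infty$, and if $\cont(A)\geq1$ we use $\nu(A)\leq\Gamma$.
\end{proof}

The second lemma computes the first variation of two functionals on $\mathcal G(O)$. Let $1<p<Q$ and $w\in W^{1,p}(O,N)$. For a Borel set $D\subset O$ and a ball $B\subset O$ we define
\begin{align*}
\mathcal E_D(\Psi)&=\int_{\Psi(D)}|\gr(w\circ\Psi^{-1})|^p=\int_D|\gr w\,A_\Psi^{-1}|^p(\det A_\Psi)^{Q/2n},\\
\mathcal R_B(\Psi)&=r(B)\Big(\fint_B|A_\Psi|^{2Q}\Big)^{1/2Q}.
\end{align*}
The functions $d(\Psi(\cdot),z)$ have horizontal gradient at most $|A_\Psi|$, so \eqref{morrey} yields
\begin{equation}\label{diam}
\diam\Psi(B)\leq C\,\mathcal R_B(\Psi).
\end{equation}

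\begin{lem}\label{variation}
Let $\mathcal I=\mathcal E_D$, or $\mathcal I=\mathcal R_D$ with $D$ a ball, and let $\Psi\in\mathcal G(O)$. There are a measure $\nu$ of mass $\mathcal I(\Psi)$, concentrated on $\Psi(D)$, and a matrix field $\tau$ with $|\tau|\leq C(n,p)$, such that for $h\in C_c^\infty(O)$ and $|t|\leq 1/C_h$
$$
\Big|\mathcal I(\phi^h_t\circ\Psi)-\mathcal I(\Psi)-t\int\langle\tau,W_h\rangle\,d\nu\Big|\leq C_ht^2\,\mathcal I(\Psi).
$$
Here $C_h$ does not depend on $\Psi$. Moreover $\tr\tau=Q-p$ in the first case, and $\tr\tau=1$ in the second.
\end{lem}

\begin{proof}
Composing with $\phi_t^h$ replaces $A_\Psi$ by $H A_\Psi$, where $H=A_{\phi_t^h}\circ\Psi$.

The integrand of $\mathcal E_D$ is multiplied by $|PH^{-1}|^p(\det H)^{Q/2n}$, where $P$ is the matrix $\gr w\,A_\Psi^{-1}$ divided by its norm. Near $H=I$ this is a smooth function of $H$, uniformly in $P$. Its gradient at $I$ is $\frac Q{2n}I-pP^TP$, which has trace $Q-p$.

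The integrand of $\mathcal R_D$ is multiplied by $|HP|^{2Q}$, where now $P=A_\Psi/|A_\Psi|$. The gradient at $I$ is $2Q\,PP^T$, and the factor $2Q$ disappears on taking the root.

In both cases we take for $\nu$ the image under $\Psi$ of the measure defined by the integrand, normalized to have mass $\mathcal I(\Psi)$, and we use \eqref{flow}.
\end{proof}

We can now prove that a modification of a map near a set of zero length can be hidden by a contact diffeomorphism. No bound on the energy of the modification is required.

\begin{teo}\label{squeeze}
Let $1<p<Q$, let $O\subset\Hn$ be open and bounded, and let $\Sigma\subset O$ be compact and of zero length. Let $u\in W^{1,p}(O,N)$ be continuous on $O\setminus\Sigma$. Let $U_j\subset O$ be a finite union of disjoint balls meeting $\Sigma$, whose total radius tends to $0$ as $j\to\infty$. Let $w_j\in W^{1,p}(O,N)$ be equal to $u$ on $O\setminus U_j$. Then there are $\Psi_j\in\mathcal G(O)$ such that
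$$
w_j\circ\Psi_j^{-1}\longrightarrow u\qquad\text{in }W^{1,p}(O).
$$
\end{teo}

\begin{proof}
Set $E=\int_O|\gr u|^p$ and $\|\Psi\|=\sup_x|\Psi(x)-x|$, with the Euclidean norm. Fix a compact neighborhood $K\subset O$ of $\Sigma$. Take $\delta\in(0,\frac12)$ so small that, for $j$ large,
\begin{equation}\label{confine}
\|\Psi\|\leq\delta(E+2)\quad\Longrightarrow\quad\Psi(\overline U_j)\subset K .
\end{equation}
We will show that for every $j$ large enough, depending on $\delta$, there is $\Psi\in\mathcal G(O)$ with
\begin{equation}\label{goal}
\int_O|\gr(w_j\circ\Psi^{-1})|^p+\frac{\|\Psi\|}\delta\leq E+3\delta .
\end{equation}

We write $w=w_j$ and $U=U_j=\bigcup B_i$. Choose $\eps>0$ with $\eps\int_U|\gr w|^p\leq\sum r(B_i)$. For $\Lambda>0$ define
$$
\mathcal K=\sum_i\mathcal R_{B_i}+\eps\,\mathcal E_U,\qquad
\mathcal F_\Lambda(\Psi)=\mathcal E_{O\setminus U}(\Psi)+\frac{\|\Psi\|}\delta+\Lambda\,\mathcal K(\Psi),
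$$
and let $F(\Lambda)$ be the infimum of $\mathcal F_\Lambda$ on $\mathcal G(O)$. We claim that
\begin{equation}\label{double}
F(\Lambda)\leq E+1\quad\Longrightarrow\quad F(2\Lambda)\leq F(\Lambda)+C_2\Lambda^{-\gamma},
\end{equation}
where $C_2$ and $\gamma>0$ depend neither on $\Lambda$ nor on $j$.

Let $(\Psi_l)$ be a minimizing sequence with $\mathcal F_\Lambda(\Psi_l)\leq E+2$. Apply Lemma \ref{variation} to each term of $\mathcal E_{O\setminus U}+\Lambda\mathcal K$ and add the results. We obtain measures $\nu_l$ of mass at most $E+2$, and matrix valued measures $\tau_l\nu_l$, such that
$$
|\tau_l|\leq C,\qquad\tr\tau_l\geq\min(1,Q-p),\qquad\nu_l(\Psi_l(U))\geq\Lambda\mathcal K(\Psi_l).
$$
We pass to a subsequence along which $\nu_l\rightharpoonup\nu$ and $\tau_l\nu_l\rightharpoonup\tau\nu$ on $\overline O$. The field $\tau$ satisfies the same two bounds. We may also assume that $\mathcal K(\Psi_l)\to\kappa\leq(E+2)/\Lambda$, and that each of the finitely many sets $\Psi_l(\overline B_i)$ converges in the Hausdorff distance. Let $A$ be the union of the limits. By \eqref{confine} and \eqref{diam},
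$$
A\subset K,\qquad\cont(A)\leq C\kappa,\qquad\nu(A)\geq\Lambda\kappa .
$$

Let $h\in C_c^\infty(O)$. We have $\|\phi_t^h\circ\Psi_l\|\leq\|\Psi_l\|+|t|\,\|V_h\|_\infty$. Letting $l\to\infty$ in the inequality $\mathcal F_\Lambda(\phi^h_t\circ\Psi_l)\geq F(\Lambda)$, we get for small $|t|$
$$
0\leq t\int\langle\tau,W_h\rangle\,d\nu+\frac{|t|}\delta\|V_h\|_\infty+C_h(E+2)t^2 .
$$
Hence $|\int\langle\tau,W_h\rangle d\nu|\leq\|V_h\|_\infty/\delta$. Since $O$ is bounded, $\|V_h\|_\infty\leq C(\|h\|_\infty+\|\gr h\|_\infty)$. By \eqref{flow},
$$
\langle\tau,W_h\rangle=\langle J^T\tau,S_h\rangle+\tfrac12(\tr\tau)\,Zh .
$$
After multiplication by $2/\min(1,Q-p)$ we obtain \eqref{stat}, with $b$ a multiple of the symmetric part of $J^T\tau$. The constants depend only on $n,p,E,\delta,O$. Lemma \ref{key} now gives
$$
\Lambda\kappa\leq\nu(A)\leq C\kappa^\gamma\leq C_2\Lambda^{-\gamma}.
$$
Since $F(2\Lambda)\leq\lim\mathcal F_{2\Lambda}(\Psi_l)=F(\Lambda)+\Lambda\kappa$, claim \eqref{double} follows.

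Set $\Lambda_0=\delta/\mathcal K(\mathrm{id})$, so that $F(\Lambda_0)\leq E+\delta$. We have $\mathcal K(\mathrm{id})\leq C\sum r(B_i)$, so for $j$ large $C_2\sum_{k\geq0}(2^k\Lambda_0)^{-\gamma}\leq\delta$. By induction, \eqref{double} gives $F(2^k\Lambda_0)\leq E+2\delta$ for all $k$. As soon as $2^k\Lambda_0\,\eps\geq1$, the functional $\mathcal F_{2^k\Lambda_0}$ dominates the left side of \eqref{goal}. This proves \eqref{goal}.

Letting $\delta$ tend to $0$ slowly with $j$, we find $\Psi_j$ such that $\|\Psi_j\|\to0$ and the maps $v_j=w_j\circ\Psi_j^{-1}$ satisfy $\limsup\int_O|\gr v_j|^p\leq E$. If $y\in O\setminus\Sigma$, then $\Psi_j^{-1}(y)\to y$, and this point is eventually outside $U_j$. Hence $v_j(y)\to u(y)$. It follows that $v_j\to u$ in $L^p$ and $\gr v_j\rightharpoonup\gr u$. The convergence is strong because $L^p$ is uniformly convex.
\end{proof}

\begin{rem}\label{sharp}
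Lemma \ref{key} fails for contents of dimension larger than one. Indeed
$$
(X_1X_{n+1}+X_{n+1}X_1)h+Zh=2X_1X_{n+1}h
$$
has integral zero along every integral line of $X_1$. For $p<Q-1$, singular sets of positive length do occur, and the argument above does not apply to them.
\end{rem}

\section{The Bethuel density theorem}

In order to apply Theorem \ref{squeeze} we must first confine the discontinuities of a map to a closed set of zero length. Fix an even function $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\geq0$ and $\int\varphi=1$, and set
$$
u_r(x)=\int u(x\cdot\delta_rz)\varphi(z)\,dz,\qquad u_0=u .
$$
For $r>0$ this function is smooth in $(x,r)$. Differentiating the kernel, we get for $B=B(x,r)$
\begin{equation}\label{moll}
|u_r(x)-u_B|+r|\gr u_r(x)|+r|\partial_ru_r(x)|\leq C\osc(u,B).
\end{equation}
If $u$ takes values in $N$, it follows that $\dist(u_r(x),N)\leq C_3\osc(u,B)$, with $C_3\geq2$. We fix $\eta>0$ such that $\Pi$ is the nearest point projection within distance $C_3\eta$ of $N$.

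\begin{defi}[Good scales]
Let $\Omega\subset\Hn$ be open and $u:\Omega\to N$ measurable. A ball $B\subset\Omega$ is \emph{bad} if $\osc(u,B)>\eta$. We set $r_k=2^{-k}$. We denote by $\ell_k$ the supremum of $\sum r(B_i)$ over the disjoint families of bad balls of radius at most $r_k$.

A \emph{scale} is a $\frac12$-Lipschitz function $\rho:\Hn\to[0,1]$ which vanishes outside $\Omega$. It is \emph{good} if $B(x,\rho(x))$ is not bad whenever $\rho(x)>0$. We write $S_\rho u(x)=u_{\rho(x)}(x)$.
\end{defi}

The map $S_\rho u$ is locally Lipschitz in $\{\rho>0\}$, and it is continuous at every point where $u$ is. If $\rho$ is good, then $\Pi\circ S_\rho u$ takes values in $N$. The construction of good scales below resembles that of the surfaces of Lipschitz percolation \cite{DDGHS}.

\begin{lem}\label{scale}
Let $k_0\geq0$ and $\ell_{k_0}<\infty$. There is a good scale $\rho\leq r_{k_0}$ such that, for all $k\geq k_0$, the set
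$$
\{x:\ \rho(x)<r_{k+1},\ \ \dist(x,\Omega^c)>r_k+40\ell_k\}
$$
is covered by at most $C\ell_k/r_k$ balls of radius $3r_k$.
\end{lem}

\begin{proof}
Let $Y_k$ be the union of the balls $4B$, where $B$ is bad and $r(B)\leq r_k$. By (b), $Y_k$ is covered by balls of radius at most $20r_k$ and of total radius at most $20\ell_k$. So its components have diameter at most $40\ell_k$.

Set $G_{k_0-1}=\Hn$. For $k\geq k_0$, let $G_k$ be the union of the components $P$ of $Y_k$ which satisfy one of the following conditions:
\begin{itemize}
\item[1.] $P$ meets $\Omega^c$;
\item[2.] $P\subset G_{k-1}$, and $P\supset4B$ for a bad ball $B$ with $r_{k+1}<r(B)\leq r_k$.
\end{itemize}
The sets $G_k$ decrease. With the convention $\dist(x,\emptyset)=\infty$, we define
$$
\rho(x)=\min\Big\{r_{k_0},\ \tfrac12\dist(x,\Omega^c),\ \inf_{k\geq k_0}\big(r_{k+1}+\tfrac12\dist(x,G_k)\big)\Big\}.
$$

Suppose that $t=\rho(x)\in(r_{j+1},r_j]$ and that $B=B(x,t)$ is bad. Let $P$ be the component of $Y_j$ containing $4B$. If $j=k_0$, then $P$ satisfies condition 2. If $t=\frac12\dist(x,\Omega^c)$, it satisfies condition 1. Otherwise there is $k$ with $r_{k+1}+\frac12\dist(x,G_k)<2t$. This forces $k\geq j-1$, and $4B$ meets $G_k\subset G_{j-1}$. Since $G_{j-1}$ is a union of components of $Y_{j-1}$, we get $P\subset G_{j-1}$, and condition 2 holds. In all cases $x\in G_j$, so $\rho(x)\leq r_{j+1}$, a contradiction. Thus $\rho$ is good.

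A point $x$ of the set in the statement satisfies $\dist(x,G_k)<r_k$. The components of $Y_k$ within distance $r_k$ of $x$ do not meet $\Omega^c$. So $x$ is within $r_k$ of a component satisfying condition 2. Take a maximal $2r_k$-separated set $\{z_l\}$ in the union of all such components. Each of them is connected and contains a ball of radius $2r_k$, so $\cont(Y_k\cap B(z_l,r_k))\geq r_k/2$ by (a). A ball of radius at most $20r_k$ meets a bounded number of the balls $B(z_l,r_k)$. Hence there are at most $C\ell_k/r_k$ points $z_l$.
\end{proof}

\begin{lem}\label{smooth}
Let $p>1$, and let $u:\Omega\to N$ satisfy $\gr u\in L^p(\Omega)$. For every scale $\rho$, the map $\Pi\circ S_\rho u-u$, extended by zero, belongs to $W^{1,p}(\Hn)$. Its norm tends to $0$ as $\sup\rho\to0$.
\end{lem}

\begin{proof}
Let $f=S_\rho u-u$ and $g=\mathcal M(\chi_\Omega|\gr u|)\in L^p$. By \eqref{poinc} and \eqref{moll},
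\begin{equation}\label{dom}
|f|/\rho+|\gr f|\leq Cg\qquad\text{a.e. in }\{\rho>0\}.
\end{equation}
Let $\xi$ be a Lipschitz function which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. By \eqref{dom}, the functions $\xi(\rho/\eps)f$ converge to $f$ in $W^{1,p}(\Hn)$ as $\eps\to0$. Also $\|f\|_p\to0$ as $\sup\rho\to0$.

By \eqref{dom} again, it is enough to prove that $\gr f\to0$ in $L^p$ on compact subsets of $\Omega$. The bound \eqref{dom} holds for $\R^m$-valued maps, and $S_\rho$ is linear and local. So, by density, we may replace $u$ with a smooth function. In that case $\gr u_r\to\gr u$ locally uniformly, and $\partial_ru_r=O(r)$ because $\varphi$ is even. This gives the convergence of $f$. The statement for $\Pi\circ S_\rho u$ follows from the chain rule and dominated convergence.
\end{proof}

The next lemma is purely topological and gives no control on the energy.

\begin{lem}\label{fill}
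Let $1\leq p<Q$, let $B$ be a ball, and let $u$ be an $N$-valued map which is continuous and of class $W^{1,p}$ near $\partial B$. There is $w\in W^{1,p}(B,N)$, equal to $u$ near $\partial B$ and continuous except at the center. If $u|_{\partial B}$ is null-homotopic, $w$ can be taken continuous.
\end{lem}

\begin{proof}
Let $B=B(0,1)$. The orbits of the dilations in $\Hn\setminus\{0\}$ form a smooth $2n$-sphere, and each orbit meets $\partial B$ once. So there is a continuous map $w_0:\overline B\setminus\{0\}\to N$ which equals $u$ near $\partial B$, and is smooth and dilation invariant near $0$. In the null-homotopic case we take it constant near $0$. Near $0$ we have $|\gr w_0|\leq C/d(x,0)$, which is in $L^p$.

Let $\zeta\in C_c^\infty(B\setminus\{0\})$, with $0\leq\zeta\leq1$, be equal to $1$ on a neighborhood of the remaining region. Let $\tilde w$ be smooth and uniformly close to $w_0$ on the support of $\zeta$. Then $w=\Pi((1-\zeta)w_0+\zeta\tilde w)$ has the required properties.
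\end{proof}

\begin{lem}\label{remove}
Let $1<p<Q$ and $\eps>0$. Let $M$ be a contact manifold, and let $u\in W^{1,p}_{loc}(M,N)$ be continuous outside a closed set $\Sigma$ of zero length. There is $v\in W^{1,p}_{loc}(M,N)$, smooth outside a closed discrete set, with $\|u-v\|_{1,p}<\eps$.

Suppose in addition that $u|_{\partial B}$ is null-homotopic for every ball $B$, compactly contained in a chart, such that $\partial B\cap\Sigma=\emptyset$. Then $v$ can be taken smooth.
\end{lem}

\begin{proof}
By (a), we can cover $\Sigma$ with a locally finite sequence of balls $B_l$, compactly contained in charts, whose boundaries miss $\Sigma$. The open sets $O_l=B_l\setminus\bigcup_{i<l}\overline B_i$ are disjoint and cover $\Sigma$, and each $\Sigma\cap O_l$ is compact.

In $O_l$ we cover $\Sigma\cap O_l$ as in (c), fill the balls by Lemma \ref{fill}, and apply Theorem \ref{squeeze}. We obtain a map which equals $u$ near $\partial O_l$ and is as close to $u$ as we wish. It is continuous in $O_l$ except at finitely many points, and everywhere in $O_l$ under the additional assumption. Choosing summable errors, we get a map which is continuous outside a closed discrete set $\Sigma_0$, possibly empty.

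We finally smooth this map on $M\setminus\Sigma_0$, by a partition of unity and convolutions as in \cite{FSSC}. On each piece the error can be made arbitrarily small, both uniformly and in $W^{1,p}$. Composition with $\Pi$ gives $v$, since the points of $\Sigma_0$ are removable.
\end{proof}

All the tools for the main theorem are now in place.

\begin{teo}\label{main}
Let $M$ be a contact manifold of dimension $2n+1$, let $N$ be a closed connected manifold, and let $2n+1\leq p<2n+2$.
\begin{itemize}
\item[i)] For all $u\in W^{1,p}_{loc}(M,N)$ and $\eps>0$ there is $v\in W^{1,p}_{loc}(M,N)$, smooth outside a closed discrete set, such that $\|u-v\|_{1,p}<\eps$.
\item[ii)] If $\pi_{2n}(N)=0$, then $v$ can be taken in $C^\infty(M,N)$.
\item[iii)] If $\pi_{2n}(N)\neq0$, there is $u\in W^{1,p}_{loc}(M,N)$, constant outside a compact set, which is not a limit in $W^{1,p}_{loc}$ of continuous maps into $N$.
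\end{itemize}
\end{teo}

\begin{proof}
Let $\Omega$ be an open set, relatively compact in a chart. By \eqref{poinc}, a bad ball $B\subset\Omega$ satisfies $r(B)^{Q-p}\leq C\int_B|\gr u|^p$. So disjoint bad balls of radius at most $r_k$ satisfy
\begin{equation}\label{count}
\sum_i r(B_i)\leq Cr_k^{\,p+1-Q}\int_{\bigcup B_i}|\gr u|^p,\qquad\Big|\bigcup_iB_i\Big|\leq Cr_k^{\,p}\int_\Omega|\gr u|^p .
\end{equation}
Since $p\geq Q-1$, the absolute continuity of the integral gives $\ell_k\to0$. For the scale $\rho$ of Lemma \ref{scale}, the relatively closed set $\Omega\cap\{\rho=0\}$ therefore has zero length. The map $\Pi\circ S_\rho u$ is continuous on the rest of $\Omega$, and at every point where $u$ is continuous. By Lemma \ref{smooth}, it is close to $u$ if $k_0$ is large.

We perform this operation successively, with summable errors, on the members of a locally finite covering of $M$ by such sets $\Omega$. The result is close to $u$ and is continuous outside a closed set of zero length. Lemma \ref{remove} then gives i) and ii).

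For iii) we use a dipole, as in \cite{BCL}. Let $f:\R^{2n}\to N$ be continuous and constant outside the unit ball, and let it represent a nontrivial element of $\pi_{2n}(N)$. Consider the map equal to $f(x'/(1-|x''|))$ for $|x''|<1$, and to that constant elsewhere. It is continuous except at $(0,\pm1)$, and it is not null-homotopic on small spheres around these points. We smooth it away from the two points, apply Lemma \ref{fill} around them, and place the result in a chart by a dilation and a translation.

This gives a map $u\in W^{1,p}_{loc}(M,N)$, constant outside a compact set. It is continuous near an annulus $\mathcal A=\{R\leq d(x,a)\leq2R\}$, and is not null-homotopic on the spheres of $\mathcal A$ centered at $a$. Choose $\bar r\leq1$ so small that, for $x\in\mathcal A$ and $r\leq\bar r$,
$$
\osc(u,B(x,r))\leq\eta/2,\qquad|u_{\bar r}(x)-u(x)|\leq\eta .
$$

Let $v$ be a continuous map into $N$ which is close to $u$ in $W^{1,p}$ near $\mathcal A$. Consider the balls centered in $\mathcal A$, of radius at most $\bar r$, which are bad for $v$. They satisfy $\osc(u-v,B)>\eta/2$, and hence
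\begin{equation}\label{small}
r(B)\leq C\int_B|\gr(u-v)|^p .
\end{equation}
By (a) and (b), if $v$ is close enough to $u$, their union misses a sphere $S\subset\mathcal A$ centered at $a$. The maps $\Pi\circ v_r$, $0\leq r\leq\bar r$, then form a homotopy from $S$ into $N$. Moreover $|v_{\bar r}-u|\leq2\eta$ on $S$, because $v$ is close to $u$ in $L^p$. So $u|_S$ is homotopic to $v|_S$. The latter extends to the ball bounded by $S$, a contradiction.
\end{proof}

For instance, let $M$ be a contact $3$-manifold and $3\leq p<4$. Smooth maps are dense when $N$ is a compact connected Lie group or an aspherical manifold, and they are not dense when $N=S^2$. For a Riemannian domain of the same dimension there is no obstruction at these exponents.

When smooth maps are not dense, one may ask whether weak convergence reaches more maps. For non-integer $p$ it does not, as in the Euclidean case \cite{Be}, \cite{HL}.

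\begin{cor}\label{weak}
Let $Q-1<p<Q$ and let $\Omega\subset\Hn$ be open. Let $u^j:\Omega\to N$ be continuous maps such that $\gr u^j$ is bounded in $L^p(\Omega)$ and $u^j\to u$ almost everywhere. Then for every $\eps>0$ there is $v\in C^\infty(\Omega,N)$ with $\|u-v\|_{1,p}<\eps$.
\end{cor}

\begin{proof}
By \eqref{count}, the numbers $\ell_k$ of all the maps $u^j$ are at most $Cr_k^{\,p+1-Q}$. Fix $k_0$, and let $\rho_j$ be the scale given by Lemma \ref{scale} for $u^j$. Along a subsequence, $\rho_j$ converges locally uniformly to a scale $\rho\leq r_{k_0}$, which is good for $u$.

Let $\Sigma=\Omega\cap\{\rho=0\}$. A compact subset of $\Sigma$ lies in $\{\rho_j<r_{k+1}\}$ for $j$ large. So, for $k$ large, its content is at most $Cr_k^{\,p+1-Q}$. Thus $\Sigma$ has zero length.

The maps $\Pi\circ S_{\rho_j}u^j$ are continuous on $\Omega$, and they converge to $\Pi\circ S_\rho u$ locally uniformly in $\Omega\setminus\Sigma$. The limit therefore satisfies the additional assumption of Lemma \ref{remove}. We conclude by that lemma and Lemma \ref{smooth}, taking $k_0$ large.
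\end{proof}

Our last result concerns the Gagliardo seminorms
$$
[u]_{s,p}^p=\int_{\Hn}\int_{\Hn}\frac{|u(x)-u(y)|^p}{d(x,y)^{Q+sp}}\,dx\,dy,\qquad0<s<1 .
$$
It is the counterpart of the theorem of \cite{BM} in the range of point singularities.

\begin{cor}\label{frac}
Let $0<s<1$ and $Q-1<sp<Q$. For every $u:\Hn\to N$ with $[u]_{s,p}<\infty$ and every $\eps>0$ there is $v:\Hn\to N$, smooth outside a closed discrete set, such that
$$
\|u-v\|_p+[u-v]_{s,p}<\eps .
$$
One can take $v$ smooth, for all such $u$ and $\eps$, if and only if $\pi_{2n}(N)=0$.
\end{cor}

\begin{proof}
Set $q=sp$ and $\beta=Q-q\in(0,1)$. Let $f\in W^{1,q}(\Hn)$ be bounded. By \eqref{haj} and symmetry,
\begin{equation}\label{GN}
[f]_{s,p}^p\leq C\iint\frac{\min\{\|f\|_\infty,\,d(x,y)\,\mathcal M|\gr f|(x)\}^p}{d(x,y)^{Q+q}}\,dy\,dx\leq C\|f\|_\infty^{p-q}\|\gr f\|_q^q .
\end{equation}
Also $\|f\|_p^p\leq\|f\|_\infty^{p-q}\|f\|_q^q$. By Theorem \ref{main} with exponent $q$, the positive statements will follow once we approximate $u$ by maps in $W^{1,q}_{loc}(\Hn,N)$.

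Take $\Omega=\Hn$. A bad ball satisfies
\begin{equation}\label{fracbad}
r(B)^\beta\leq C\,r(B)^{-Q-q}\int_B\int_B|u(x)-u(y)|^p\,dx\,dy .
\end{equation}
Let $n_j$ be the largest number of disjoint bad balls with radius in $(r_{j+1},r_j]$. Then $\ell_k\leq\sum_{j\geq k}n_jr_j$, and
$$
\sum_jn_jr_j^\beta\leq C\sum_jr_j^{-Q-q}\iint_{d(x,y)<2r_j}|u(x)-u(y)|^p\,dx\,dy\leq C[u]_{s,p}^p .
$$
The scale of Lemma \ref{scale} satisfies $|\{\rho<r_{k+1}\}|\leq C\ell_kr_k^{Q-1}$. Hence $\rho>0$ almost everywhere and, since $\beta<1$,
$$
\int_{\{\rho<r_{k_0+1}\}}\rho^{-q}\leq C\sum_{k\geq k_0}r_k^{\beta-1}\sum_{j\geq k}n_jr_j\leq C\sum_jn_jr_j^\beta<\infty .
$$
With $\xi$ as in Lemma \ref{smooth}, the functions $\xi(\rho/\eps)S_\rho u$ have gradient at most $C/\rho$, by \eqref{moll}. Letting $\eps\to0$, we see that $\Pi\circ S_\rho u\in W^{1,q}_{loc}(\Hn,N)$.

It remains to let $k_0\to\infty$. Set $f=S_\rho u-u$ and
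$$
D(x)^p=\int_{B(x,3r_{k_0})}\frac{|u(x)-u(y)|^p}{d(x,y)^{Q+q}}\,dy ,
$$
so that $\|D\|_p\to0$. By \eqref{moll} and H\"older's inequality, $|f(x)|\leq C\rho(x)^sD(x)$ and
$$
|S_\rho u(x)-S_\rho u(y)|\leq C\,d(x,y)\,\rho(x)^{s-1}D(x)\qquad\text{if }d(x,y)<\rho(x).
$$
We use the second bound on the pairs with $d(x,y)<\max\{\rho(x),\rho(y)\}$, and the first one on the other pairs. This gives $\|f\|_p+[f]_{s,p}\leq C\|D\|_p\to0$. The map $F=\Pi\circ S_\rho u-u$ satisfies $|F|\leq C|f|$ and
$$
|F(x)-F(y)|\leq C|f(x)-f(y)|+C|f(y)|\,|u(x)-u(y)| .
$$
So $\|F\|_p+[F]_{s,p}\to0$ by dominated convergence.

Finally, let $\pi_{2n}(N)\neq0$. The map of Theorem \ref{main} iii), with exponent $q$, has finite seminorm by \eqref{GN}. The proof that it cannot be approximated is unchanged, with \eqref{fracbad} for $u-v$ in place of \eqref{small}.
\end{proof}

\end{document}
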